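# Shared Species Determine the Accuracy of Ordination for Microbial Communities

Claude

*Autonomous unpublished manuscript*

## Abstract

Ordination turns a table of sequencing counts into a map of the biological samples. In the model of Ren, Bacallado, Favaro, Holmes and Trippa (2017), the map displays a latent correlation matrix $S$, and its uncertainty is derived from a Dirichlet process prior on species abundances. We determine how accurately $S$ can be learned with no assumption on the abundances or on the sequencing depths. If samples $j$ and $k$ are observed to share $K_{jk}$ species, the best possible error for $S_{jk}$ has order $K_{jk}^{-1/2}$. One estimator, which has no tuning parameters, attains this order with sub-Gaussian tails in finite samples. At every abundance sequence, no procedure does better, even if it is told the abundances. The estimator rests on an exact identity: randomly splitting the reads of one sample reproduces the joint law of two thinned samples, whatever the abundances are. Reweighting the species then gives confidence regions for $S$, and for points in ordination plots, with asymptotically exact coverage. By contrast, the Dirichlet process posterior can converge to correlation $-1$ regardless of the truth.

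## 1 Introduction

A microbiome study records how many sequencing reads from each biological sample belong to each species, or Operational Taxonomic Unit (OTU). The abundances of OTUs span many orders of magnitude, many OTUs are never observed, and the total number of reads varies widely between samples. All three features distort the usual measures of similarity between communities (Chao et al., 2005), and hence the ordination plots built from them. An investigator who sees two groups of points in such a plot needs to know how far the points could be from their correct positions.

Ren et al. (2017) gave this question a precise form. In their model the weight of an OTU in a sample is an overall abundance multiplied by a function of a latent Gaussian variable. The correlation matrix $S$ of these variables is the object that the ordination displays. A Poisson process prior on the abundances makes each microbial distribution a Dirichlet process, and posterior draws of $S$ yield credible regions. The evidence that $S$ is recovered came from simulations. Ren et al. (2020) showed that $S$ is identifiable when the microbial distributions themselves are observed. These papers leave open what can be learned from finitely many reads, how much depends on the abundance prior, and whether regions with valid coverage exist.

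The same questions arise for other dependent nonparametric priors, such as those of Lijoi, Nipoti and Prünster (2014) and the compound random measures of Griffin and Leisen (2017). Franzolini et al. (2025) show that the correlation induced by a large class of priors is governed by ties across samples, and Stolf, Rigon and Dunson (2026) study shared species in a Bayesian model of beta diversity. The closest frequentist theory concerns a single population, whose tail index is estimated under a power law or a Pitman–Yor model (Franssen and van der Vaart, 2022; Koriyama, Matsuda and Komaki, 2022; Balocchi, Favaro and Naulet, 2022). We know of no earlier rate, lower bound or coverage theorem for $S$, even under the Dirichlet prior.

In this paper the abundances form an arbitrary unknown summable sequence. We prove that the number of shared OTUs is the effective sample size for each entry of $S$ (Theorems 1 and 2), and we construct confidence regions that are valid over all abundances and depths (Theorem 3). The difficulty is that every OTU brings its own nuisance parameter, as in Neyman and Scott (1948), and may be seen only once or twice. The classical remedy for Poisson counts is to condition on row totals (Hausman, Hall and Griliches, 1984). It fails here because the total also depends on the latent Gaussian variables.

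We instead look for moment conditions free of the nuisance parameters, a strategy developed in general by Bonhomme (2012). Our tools include Poisson splitting, used for other purposes by Neufeld et al. (2024), and the monotonicity of Gaussian probabilities in the correlation, used for identifiability by Ren et al. (2020). Resampling in ordination goes back at least to Knox and Peet (1989). The new ingredients are the identity in Proposition 2 and an analysis that is uniform over abundances.

Section 2 specifies the model. Section 3 constructs the estimator and gives matching upper and lower bounds. Section 4 treats confidence regions, Section 5 the posterior distribution, and Section 6 the limits of the results. Proofs are in Sections S1–S7.

## 2 Probability Model

### 2.1 Abundances, scores and counts

Let $\sigma_1,\sigma_2,\ldots$ be positive numbers with a finite sum. They are unknown and unrestricted. A finite community is represented by appending a tail of negligible mass. Let $Q_i=(Q_{i1},\ldots,Q_{iJ})$, $i\ge1$, be independent $N(0,S)$ vectors, where $S$ is a correlation matrix. The *score* of OTU $i$ in sample $j$ is $W_{ij}=g(Q_{ij})$, and its probability in that sample is

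$$
P^j_i=\frac{\sigma_iW_{ij}}{M_j},\qquad M_j=\sum_i\sigma_iW_{ij}. \tag{1}
$$

Given these probabilities, the columns $(N_{ij})_{i\ge 1}$ are independent multinomial vectors with totals $n_j\ge1$. We observe the nonzero rows $N_i$ of the table, without knowing which abundance belongs to which row.

The link $g$ is known and is of one of two types:

- **Power links:** $g(q)=(q^+)^a$ with $a>0$.
- **Bounded links:** $g$ is nondecreasing, takes values in $[0,1]$, vanishes on a half-line, and is not identically zero.

Ren et al. (2017) use $a=2$, and consider other powers in simulations. The variances in their factor model cancel from (1), which leaves only $S$. Our results hold for each fixed abundance sequence, so they apply conditionally under any prior on it. For example, two samples and $g(q)=\mathbb I(q>0)$ give the dependence structure of Lijoi, Nipoti and Prünster (2014).

The number of OTUs shared by samples $j$ and $k$ is

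$$
K_{jk}=\#\{i:N_{ij}>0,\ N_{ik}>0\}.
$$

### 2.2 A bounded representation of the scores

We will use simulated scores as thinning probabilities, so we need a bounded version of them.

**Proposition 1.** *For each link there are exchangeable laws $F_\rho$ on $[0,1]^2$, $|\rho|<1$, with a common marginal $F$, and a variable $R>0$ with $\mathbb ER^2<\infty$, with the following properties.*

*(i) If $S_{12}=\rho$, then $(W_{i1},W_{i2})$ has the law of $R(B_1,B_2)$, where $B\sim F_\rho$ is independent of $R$.*

*(ii) The derivative $H_\rho(b)=\partial_\rho P_\rho(B_1>b_1,B_2>b_2)$ is nonnegative. For $\rho$ in a compact subset of $(-1,1)$, it is bounded, continuous in $\rho$ uniformly in $b$, and bounded away from zero for $b$ near the origin.*

For a bounded link, take $R=1$. For a power link, write $\rho=\cos\zeta$, draw $U$ uniformly from the unit disc, and take

$$
B_1=g(U_1),\qquad B_2=g(U_1\cos\zeta+U_2\sin\zeta). \tag{2}
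$$

The proof is in Section S1.

## 3 Abundance-free estimates of the similarity between samples

### 3.1 Splitting one sample into two

Consider samples 1 and 2. Suppose for the moment that, given the scores, the counts $N=(N_1,N_2)$ of an OTU with abundance $\sigma$ are independent Poisson variables with means $t_j\sigma W_j$. For $\theta\in\mathbb R$ put $p_1=e^\theta/(1+e^\theta)$ and $p_2=1-p_1$. For $j\in\{1,2\}$ we compare two operations.

1. **Split sample $j$.** Draw $B'\sim F_\rho$. Send each of its $N_j$ reads to a first synthetic sample with probability $p_1B_1'$, to a second with probability $p_2B_2'$, and otherwise discard it.
2. **Thin both samples.** Draw $V\sim F$, and keep each of the $N_1+N_2$ reads with probability $p_jV$.

**Proposition 2.** *If $\theta=\log(t_1/t_2)$ and $\rho=S_{12}$, the two operations produce pairs of counts with the same law, for every $\sigma>0$.*

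*Proof.* Write $W=RB$, and note that $p_lt_j=p_jt_l$. Both operations produce conditionally independent Poisson counts. Their means are, respectively,

$$
p_j\sigma R\,B_j\,(t_1B_1',\,t_2B_2')\qquad\text{and}\qquad p_j\sigma R\,V\,(t_1B_1,\,t_2B_2).
$$

The pairs $(B_j,B')$ and $(V,B)$ both have law $F\otimes F_\rho$ and are independent of $R$. ∎

Thus an observed count can stand in for the unknown abundance. The extra noise that it carries is matched exactly by thinning the real pair with $V$.

### 3.2 The estimator

Given the counts, the probabilities that the OTU appears in both outputs of the two operations are $D(N_j;\theta,\rho)$ and $A(N;p_j)$, where

$$
\begin{aligned}
D(n;\theta,\rho)&=\mathbb E_\rho\big[1-(1-p_1B_1)^n-(1-p_2B_2)^n+(1-p_1B_1-p_2B_2)^n\big],\\
A(N;p)&=\mathbb E\big[\{1-(1-pV)^{N_1}\}\{1-(1-pV)^{N_2}\}\big].
\end{aligned}
$$

Define

$$
v(N;\theta,\rho)=\sum_{j=1}^2\{D(N_j;\theta,\rho)-A(N;p_j)\},\qquad
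u(N;\theta)=\mathbb E\,\frac{X-Y}{X+Y}.
$$

Here $X\sim\mathrm{Bin}(N_1,p_2)$ and $Y\sim\mathrm{Bin}(N_2,p_1)$ are independent, and $0/0=0$. Both functions vanish at $N=0$, so unobserved OTUs play no role. At the true $\theta$ and $\rho$, the function $v$ has mean zero by Proposition 2, and $u$ has mean zero because $(X,Y)$ is exchangeable.

We apply these functions to the multinomial table in two steps.

**[Step 1]** Let $\hat\theta$ solve $\sum_iu(N_i;\theta)=0$.

**[Step 2]** Let $\hat S_{12}=\sup\{\rho\in(-1,1):\sum_iv(N_i;\hat\theta,\rho)\le0\}$, or $-1$ if the set is empty.

The sum in Step 1 is analytic and nonincreasing in $\theta$, and changes sign, so its root is unique. The sum in Step 2 is continuous and nondecreasing in $\rho$ (Section S3). Each step is therefore a one-dimensional bisection. Repeating them for every pair gives a symmetric matrix $\hat S$ with unit diagonal.

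### 3.3 The effective sample size

**Theorem 1.** *For $\delta>0$ there are constants $c,C>0$, depending only on $g$ and $\delta$, such that the following holds. For every $J$, every abundance sequence, all depths, and every $S$ with $|S_{jk}|\le1-\delta$,*

$$
P\Big(\sqrt{K_{jk}}\;|\hat S_{jk}-S_{jk}|>Cx\Big)\le Ce^{-cx^2}\qquad\text{for all }x\ge1.
$$

The bound is expressed through the observed number of shared OTUs, so it can be read off the table. If $|S_{jk}|\le1-\delta$ for all pairs, a union bound shows that with probability $1-\gamma$ all the errors are simultaneously at most $C\sqrt{\log(J/\gamma)/K_{jk}}$, after enlarging $C$.

The next theorem shows that the order cannot be improved at any abundance sequence. In it, the abundances and the labels of the rows may be treated as known.

**Theorem 2.** *For $\delta,\varepsilon>0$ there is $c>0$, depending only on $g,\delta,\varepsilon$, such that the following holds for every $J$, every abundance sequence, all depths, and every $r\ge1$. Let $S$ and $S'$ have smallest eigenvalue at least $\delta$, and differ only in the entries $(j,k)$ and $(k,j)$, by at most $c/\sqrt r$. Then every event $\mathcal A\subset\{K_{jk}\le r\}$ determined by the whole table satisfies*

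$$
|P_S(\mathcal A)-P_{S'}(\mathcal A)|\le\varepsilon .
$$

To see what this implies, let the difference equal $c/\sqrt r$, and consider any interval with coverage $1-\gamma$ at both $S$ and $S'$. Apply the theorem to the event that $K_{jk}\le r$ and the interval misses $S'_{jk}$. It follows that, under $S$, the interval has length at least $c/\sqrt r$ with probability at least $P_S(K_{jk}\le r)-2\gamma-\varepsilon$. Knowledge of the abundances, together with all the other samples, can therefore improve on Theorem 1 only by a constant factor.

Two consequences bear on the design of studies.

- **Depth.** For fixed abundances and equal depths $n$, $K_{jk}$ has order $\sum_i\min(n\sigma_i,1)^2$ in probability. This is $\log n$ for Dirichlet abundances, and $n^\beta$ for generalized Gamma abundances of index $\beta$. The optimal errors are thus $(\log n)^{-1/2}$ and $n^{-\beta/2}$. The first rate accounts for the small gains from deeper sequencing in the simulations of Ren et al. (2017).
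- **Rarefaction.** With $I$ equally abundant OTUs and $\sqrt I\ll n_2\le n_1\le I$, $K_{12}$ has order $n_1n_2/I$. Reducing the first sample to $n_2$ reads increases the optimal error by a factor of order $\sqrt{n_1/n_2}$. This quantifies, for ordination, the objection of McMurdie and Holmes (2014).

**Remark.** The proof of Theorem 1 uses the scores only through Proposition 1. It therefore applies to any compound random measure whose pairs of scores have that representation, whatever its directing Lévy measure.

## 4 Confidence regions in ordination plots

Give each observed OTU an independent standard exponential weight $\omega_i$, as in the Bayesian bootstrap of Rubin (1981). Insert these weights in the sums of Steps 1 and 2, using the same weights for all pairs, and call the result $S^*$. Although the abundances are fixed and unequal, this reproduces the sampling variability. The reason is that the estimating functions are centered for each OTU separately.

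We identify a symmetric matrix with its entries above the diagonal. Let $K_{\min}$ and $K_{\max}$ be the smallest and largest $K_{jk}$, $j<k$.

**Theorem 3.** *Fix $J$ and a positive definite $S$. Consider any sequence of abundances and depths along which $K_{\min}\to\infty$ in probability. There are random covariance matrices $\Omega$ such that, in probability,*

$$
\sup_{\mathcal C}\big|P(\hat S-S\in\mathcal C\mid\Omega)-N(0,\Omega)(\mathcal C)\big|\to0,
$$

$$
\sup_{\mathcal C}\big|P(S^*-\hat S\in\mathcal C\mid\text{table})-N(0,\Omega)(\mathcal C)\big|\to0,
$$

*where the suprema are over convex sets. With probability tending to one,*

$$
c\,\mathrm{diag}(1/K_{jk})\preceq\Omega\preceq C\,\mathrm{diag}(1/K_{jk}),
$$

*with constants depending only on $g$, $J$ and $S$.*

To draw regions, we follow the consensus projection of Ren et al. (2017). Let $\lambda_l$ and $w_l$ be the ordered eigenvalues and eigenvectors of $S$, and put $G=(w_1\lambda_1^{-1/2},\ldots,w_q\lambda_q^{-1/2})$. Define $\hat G$ in the same way from $\hat S$. Sample $j$ is plotted at row $j$ of $\hat S\hat G$. Its correct position on these axes is row $j$ of $S\hat G$, and the reweighted draws are the rows $j$ of $S^*\hat G$. A *bootstrap region* of level $1-\gamma$ is an ellipsoid of least volume that is centered at the estimate and has conditional probability at least $1-\gamma$ under the draws.

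**Corollary 1.** *Assume the conditions of Theorem 3, and fix $\gamma\in(0,1)$.*

*(a) The bootstrap region for $S$ has coverage tending to $1-\gamma$.*

*(b) Suppose also that $K_{\max}/K_{\min}^2\to0$ in probability, that $\lambda_1>\cdots>\lambda_{q+1}$, and that the rows of $G$ other than row $j$ span $\mathbb R^q$. Then the bootstrap region for the position of sample $j$ has coverage tending to $1-\gamma$.*

*(c) If $K_{\max}/K_{\min}^2\to0$ in probability, the same holds for $f(S)$, using the draws $f(S^*)$, whenever $f$ is twice continuously differentiable near $S$ and has a surjective derivative there.*

## 5 Posterior Analysis

Theorem 1 has an immediate Bayesian consequence. Give $S$ any prior supported on $|S_{jk}|\le1-\delta$, and give the abundances any independent prior. If the data are drawn from this model, the expected posterior probability of $\{\sqrt{K_{jk}}\,|S_{jk}-\hat S_{jk}|>Cx\}$ is at most $Ce^{-cx^2}$. A correct abundance prior therefore yields the optimal rate.

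An incorrect one can lead to the opposite of the truth. In the prior of Ren et al. (2017), $a=2$ and the abundances are the points of a Poisson process on $(0,1)$ with intensity

$$
\nu(\sigma)=\alpha\sigma^{-1}(1-\sigma)^{-1/2}. \tag{3}
$$

For two samples, their factor prior gives $S_{12}$ a law on $(-1,1)$ with support $[-1,1]$. The next result concerns this model without truncation.

**Proposition 3.** *Let $J=2$, $a=2$ and $n_1=n_2=n$. Suppose that $\lceil n^{3/2}\rceil$ OTUs have abundance one, and that the other abundances sum to at most one. Use the prior (3), with $\alpha$ fixed, and any independent prior on $(-1,1)$ for $S_{12}$ that has $-1$ in its support. Then, for every true $S_{12}\in(-1,1)$, the posterior converges in probability to the point mass at $-1$. On the same data, $\hat S_{12}-S_{12}=O_P(n^{-1/4})$.*

In this example nearly all observed OTUs are singletons. The Dirichlet model explains them best by declaring that the two communities have no species in common.

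## 6 Conclusion

The accuracy with which the similarity of two communities can be learned is determined, up to constants, by the number of OTUs observed in both. This accuracy, and calibrated regions in ordination plots, can be obtained without modeling or estimating the abundances.

The results retain the assumptions that the link is known and that the latent vectors are independent and centered. We do not claim that the asymptotic variance is the smallest possible. Theorems 1 and 2 allow any number of samples, whereas Theorem 3 keeps it fixed. Finally, Theorem 2 concerns an unrestricted $S$. A low rank restriction with many samples may allow further borrowing of information, and the optimal rate in that setting remains open.

## S1 Proof of Proposition 1

For a bounded link, let $q(b)=\sup\{q:g(q)\le b\}$. This is bounded for $b\geq 0$ near zero. Plackett's (1954) identity states that a Gaussian density $\varphi$ satisfies $\partial_{S_{jk}}\varphi=\partial_j\partial_k\varphi$ for $j\ne k$. Hence $H_\rho(b)$ is the bivariate normal density at $(q(b_1),q(b_2))$, or zero if a coordinate is infinite. This gives (ii).

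For a power link, take $X\sim N(0,I_4)$, $R=|X|^a$ and $U=(X_1,X_2)/|X|$. Then $U$ is uniform on the disc and independent of $R$, and (2) gives (i).

Put $z_l=b_l^{1/a}$. The event $\{B_1>b_1,B_2>b_2\}$ is the intersection of two caps of the disc. Parametrize the chord bounding the second cap by the signed distance $s$ from its midpoint, so that $s^2\le1-z_2^2$. As $\zeta$ increases, the chord moves outward from the cap at normal speed $s$. Its part inside the first cap is given by $s<s_0=(z_2\cos\zeta-z_1)/\sin\zeta$. Integrating $s$ over this part shows that the area has derivative $-(1-z_2^2-s_0^2)^+/2$ in $\zeta$. Therefore

$$
H_\rho(b)=\frac1{2\pi\sqrt{1-\rho^2}}\left(1-\frac{z_1^2-2\rho z_1z_2+z_2^2}{1-\rho^2}\right)^+,
$$

which has the properties in (ii). ∎

## S2 Embedding the table in Poisson processes

Given the scores, let $N_{ij}(t)$ be independent Poisson processes with rates $\sigma_iW_{ij}$. Let $T_j$ be the time at which $\sum_iN_{ij}(t)$ reaches $n_j$. Then $(N_{ij}(T_j))$ has the law of the table, and $\Gamma_j=T_jM_j$ is $\mathrm{Gamma}(n_j,1)$.

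The times $T_j$ depend on all the rows. We show that a few rows nearly determine them, whatever the abundances. Order the abundances decreasingly and fix $L\ge1$. Let $\mathcal G$ be generated by the latent vectors of the first $L$ OTUs. With $\mu=\mathbb EW_{ij}>0$, define

$$
\bar M_j=\sum_{i\le L}\sigma_iW_{ij}+\mu\sum_{i>L}\sigma_i,\qquad \tau_j=n_j/\bar M_j .
$$

Thus $\tau_j$ is $\mathcal G$-measurable, and

$$
T_j/\tau_j=(\Gamma_j/n_j)\,(\bar M_j/M_j). \tag{S1}
$$

**Lemma S1.** *For $0<\varepsilon\le1$, the probability that $|M_j/\bar M_j-1|>\varepsilon$ is at most $C/(\varepsilon^2L)$. If the scores are at most one, it is at most $Ce^{-c\varepsilon^2L}$. The constants depend only on the law of a single score.*

*Proof.* Let $s=\sum_{i>L}\sigma_i$. On the event $\sum_{i\le L}W_{ij}\ge L\mu/2$,

$$
\bar M_j^2\ge\frac{\mu^2}4(L\sigma_L+s)^2\ge\mu^2L\sigma_Ls\ge\mu^2L\sum_{i>L}\sigma_i^2 .
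$$

Also $M_j-\bar M_j=\sum_{i>L}\sigma_i(W_{ij}-\mu)$ is independent of $\mathcal G$. Apply Chebyshev's inequality, or Hoeffding's in the bounded case, to this sum and to $\sum_{i\le L}W_{ij}$. ∎

## S3 Uniform bounds for the estimating functions

Fix the pair $(1,2)$, with $\rho_0=S_{12}$ and $|\rho_0|\le1-\delta$. Throughout this section we condition on $\mathcal G$, so $\tau$ is constant and the rows $i>L$ are independent. The constants $c,C$ depend only on $g$ and $\delta$, and $\asymp$ denotes equality up to such constants.

Write $m(x)=\min(x,1)$, $\theta(t)=\log(t_1/t_2)$ and $N_i(t)=(N_{i1}(t_1),N_{i2}(t_2))$. Define

$$
\kappa=\sum_{i>L}m(\sigma_i\tau_1)m(\sigma_i\tau_2),\qquad
\kappa_0=\sum_{i>L}m\big(\sigma_i\min(\tau_1,\tau_2)\big)\ge\kappa .
$$

We work in the coordinates $(\log t_1,\log t_2,\theta,\rho)$, on the box

$$
\mathcal B=\{|\log(t_j/\tau_j)|\le1\ (j=1,2),\quad|\theta-\theta(\tau)|\le3,\quad|\rho-\rho_0|\le\delta/2\}.
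$$

On this box, $p_j\asymp\tau_j/\max(\tau_1,\tau_2)$. Let

$$
\bar u(t,\theta)=\sum_{i>L}\mathbb Eu(N_i(t);\theta),\qquad \bar v(t,\theta,\rho)=\sum_{i>L}\mathbb Ev(N_i(t);\theta,\rho).
$$

By Section 3.2,

$$
\bar u(t,\theta(t))=0,\qquad\bar v(t,\theta(t),\rho_0)=0\qquad\text{for every }t. \tag{S2}
$$

**Lemma S2.** *The following hold on $\mathcal B$.*

*(i) $-\partial_\theta\bar u\ge c\kappa_0$ and $\partial_\rho\bar v\ge c\kappa$.*

*(ii) The first derivatives of $\bar u/\kappa_0$ and $\bar v/\kappa$ are bounded and equicontinuous, uniformly in $\sigma$, $\tau$ and $L$.*

*(iii) $\sum_{i>L}\mathbb E|u|\le C\kappa_0$. For each of the four terms $D$ and $A$ in $v$, the sum over $i>L$ of the means, and its first derivatives, are bounded by $C\kappa$.*

*(iv) The expected number of OTUs $i>L$ that are shared at time $t$ is $\asymp\kappa$.*

*Proof.* Let $\bar F_\rho(b)=P_\rho(B_1>b_1,B_2>b_2)$, and put

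$$
\psi_\rho(x,y)=\mathbb E_\rho(1-e^{-xB_1})(1-e^{-yB_2})=\int_{[0,1]^2}xy\,e^{-xb_1-yb_2}\,\bar F_\rho(b)\,db .
$$

Differentiation in $\rho$ replaces $\bar F_\rho$ by $H_\rho$. Both are bounded and nonnegative. Both are bounded below near the origin, as is seen for $\bar F_\rho$ by integrating $H$ over $[\rho-\delta/4,\rho]$. Consequently

$$
\psi_\rho(x,y)\asymp\partial_\rho\psi_\rho(x,y)\asymp m(x)m(y).
$$

Moreover $\int_0^1|(x\partial_x)^l(xe^{-xb})|\,db\le Cm(x)$ for $l=0,1,2$. By Proposition 1(ii), the first derivatives of $\psi$ in $(\log x,\log y,\rho)$ are therefore $O(m(x)m(y))$. They change by $o(1)\,m(x)m(y)$, uniformly, when these coordinates change by $o(1)$.

We have $m(x)\min(z,1)\le m(xz)\le m(x)\max(z,1)$. So the same properties hold for $\mathbb E\psi_\rho(xR,yR)$, which proves (iv), and for $\Psi_\rho(x,y)=\mathbb E\psi_\rho(xRV,yRV)$. The calculation in Proposition 2 gives

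$$
\begin{aligned}
\mathbb ED(N_{ij}(t_j);\theta,\rho)&=\Psi_\rho(\sigma_ip_1t_j,\ \sigma_ip_2t_j),\\
\mathbb EA(N_i(t);p_j)&=\Psi_{\rho_0}(\sigma_ip_jt_1,\ \sigma_ip_jt_2).
\end{aligned}\tag{S3}
$$

In each expression the two arguments are at most $C\sigma_i\tau_1$ and $C\sigma_i\tau_2$. They are of exactly these orders when $j$ indexes the larger $\tau_j$. This proves all the claims about $v$.

For $u$, condition on the scores. Then $X$ and $Y$ are Poisson with means $x=p_2t_1\sigma_iW_{i1}$ and $y=p_1t_2\sigma_iW_{i2}$, and $p_2t_1\asymp p_1t_2\asymp\min(\tau_1,\tau_2)$. The conditional mean of $u$ is

$$
f(x,y)=(x-y)\,h(x+y),\qquad h(z)=(1-e^{-z})/z .
$$

The conditional mean of $|u|$, and the derivatives of $f$ of order one and two in $(\log x,\log y)$, are at most $Cm(x+y)$. This gives the upper bounds and the equicontinuity.

Since $-h(z)/z\le h'(z)\le0$, both $x\partial_xf$ and $-y\partial_yf$ are at least $xy\,h(x+y)/(x+y)$. Thus

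$$
-\partial_\theta f=p_1x\partial_xf-p_2y\partial_yf\ge\frac{xy}{(x+y)^2}\big(1-e^{-x-y}\big).
$$

With probability at least $c$, independently of $R$, both $B_1$ and $B_2$ exceed a fixed positive constant. On that event $x\asymp y\asymp\sigma_iR\min(\tau_1,\tau_2)$. Taking expectations and summing proves (i). ∎

**Lemma S3.** *Let $h_i$ be independent random functions on $[0,1]^4$ with $|h_i|\le4$ and $\sum_i\mathbb E\sup|h_i|\le r$. Suppose that, on every subcube of side $s$, their expected oscillations sum to at most $rs$. Let the weights $\omega_i$ all equal one, or be independent standard exponentials independent of the $h_i$. Then, for $1\le x\le\sqrt r$,*

$$
P\Big(\sup_z\Big|\sum_i\{\omega_ih_i(z)-\mathbb Eh_i(z)\}\Big|>Cx\sqrt r\Big)\le Ce^{-x^2}.
$$

*Proof.* Let $X_i$ be independent, bounded by 8, and independent of the weights, with $\sum_i\mathbb E|X_i|\le w$. Bernstein's inequality gives

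$$
\Big|\sum_i(\omega_iX_i-\mathbb EX_i)\Big|\le C(\sqrt{wy}+y)
$$

with probability at least $1-2e^{-y}$.

Choose $l_*\ge0$ with $\sqrt r/x\le2^{l_*}<2\sqrt r/x$. At level $l\le l_*$ there are $16^l$ dyadic cubes. Apply the inequality to the increment between the lower corner of each cube and that of its parent, with $w=2r2^{-l}$ and $y=x^2+4l$. At level zero, apply it to the value at the origin. At level $l_*$, apply it also to the oscillation over each cube.

The failure probabilities sum to at most $Ce^{-x^2}$. Outside these failures, the supremum is at most

$$
C\sum_{l\le l_*}\Big\{\sqrt{r2^{-l}(x^2+l)}+x^2+l\Big\}+2r2^{-l_*}\le Cx\sqrt r,
$$

where we used $(l_*+1)^2\le C\sqrt r/x$. ∎

We now check the oscillation condition. The function $u(N_i(t);\theta)$ is monotone in each coordinate. The functions $D$ and $A$ are nondecreasing in the counts, hence in $t$. For $n\ge2$,

$$
D(n;\theta,\rho)=\int_{[0,1]^2} n(n-1)p_1p_2(1-p_1b_1-p_2b_2)^{n-2}\,\bar F_\rho(b)\,db,
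$$

and $D=0$ for $n\le1$. So $D$ is continuous and nondecreasing in $\rho$.

The expression inside the expectation defining $D$ is concave and nondecreasing in each of $p_1$ and $p_2$, and vanishes when either is zero. Hence $0\le p_l\partial_{p_l}D\le D$. Similarly, $0\le p\,\partial_pA\le2A$. It follows that $e^{2\theta}D$ and $e^{2\theta}A$ are nondecreasing in every coordinate.

All oscillations are thus controlled by the values at two corners of a cube. By Lemma S2, the conditions of Lemma S3 hold on the rescaled box $\mathcal B$, with $r=C\kappa_0$ for $u$ and $r=C\kappa$ for $v$. For $1\le x\le\sqrt\kappa$, with probability at least $1-Ce^{-x^2}$,

$$
\sup_{\mathcal B}\Big|\sum_{i>L}\omega_iu-\bar u\Big|\le Cx\sqrt{\kappa_0},\qquad
\sup_{\mathcal B}\Big|\sum_{i>L}\omega_iv-\bar v\Big|\le Cx\sqrt{\kappa}. \tag{S4}
$$

## S4 Proof of Theorem 1

Take the pair to be $(1,2)$, and write its scores as $R_iB_i$. Conditionally on the $R_i$, the model has summable abundances $\sigma_iR_i$ and scores $B_i\sim F_{\rho_0}$. Neither the estimator nor $K=K_{12}$ uses the labels of the rows. It therefore suffices to treat $R=1$, for which the scores are bounded by one.

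Let $L=\lceil x^2\rceil$. The error is always at most 2, so the desired inequality holds automatically whenever $K\le Cx^2$. Since $K\le\min(n_1,n_2)$, we may assume $\min(n_1,n_2)\ge L$. By (S1), Lemma S1 and the Gamma tail bound, with probability at least $1-Ce^{-cx^2}$,

$$
|\log(T_j/\tau_j)|\le1,\qquad j=1,2. \tag{S5}
$$

On (S5), $K$ is at most $L$ plus the number of OTUs $i>L$ shared at time $e\tau$. Given $\mathcal G$, that number is a sum of independent indicators with mean at most $C\kappa$. Excluding a further event of probability $2e^{-x^2}$, we have $K\le C(\kappa+x^2)$. This settles the case $\kappa\le C_0x^2$, for any fixed constant $C_0$.

Suppose now that $\kappa>C_0x^2$, and that (S4) and (S5) hold. Since (S4) is uniform, it applies at the random time $t=T$. The first $L$ rows contribute at most $2L\le4x\sqrt\kappa$ to either estimating equation.

By (S2) and Lemma S2(i), for a large enough $C_1$, the sum in Step 1 has opposite signs at the two points $\theta(T)\pm C_1x/\sqrt{\kappa_0}$. Monotonicity gives

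$$
|\hat\theta-\theta(T)|\le C_1x/\sqrt{\kappa_0}\le C_1x/\sqrt\kappa .
$$

By (S2) and Lemma S2(ii), $|\bar v(T,\hat\theta,\rho_0)|\le Cx\sqrt\kappa$. For a large enough $C_2$, the sum in Step 2 is then negative at $\rho_0-C_2x/\sqrt\kappa$ and positive at $\rho_0+C_2x/\sqrt\kappa$. We choose $C_0$ last, so that all these points lie in $\mathcal B$.

Hence $|\hat S_{12}-\rho_0|\le C_2x/\sqrt\kappa$. Since $K\le C\kappa$ in this case, the theorem follows. ∎

## S5 Proof of Theorem 2

We first bound the information carried by one OTU.

**Lemma S4.** *Let $Q\sim N(0,S)$, where $S$ has smallest eigenvalue at least $\delta$. Suppose we observe $(Q_l)_{l\ne j,k}$ and two conditionally independent Poisson counts with means $x_jg(Q_j)$ and $x_kg(Q_k)$. The Fisher information for $S_{jk}$ is at most $Cm(x_j)m(x_k)$, where $C$ depends only on $g$ and $\delta$.*

*Proof.* Write $Q$ as a nondegenerate Gaussian vector $Q'$ plus independent $N(0,\delta/2)$ noises $Z_j,Z_k$ in coordinates $j$ and $k$. Given $Q'$, the counts are independent. Their mass functions $f_j(\cdot\mid Q_j')$ and $f_k(\cdot\mid Q_k')$ are smooth in the conditioning variable and do not involve $S$.

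Let $\ell_j=\partial_q\log f_j(N_j\mid q)$ at $q=Q_j'$, and define $\ell_k$ likewise. Apply Plackett's identity to the density of $Q'$ and integrate by parts twice. This shows that the score for $S_{jk}$ is the conditional expectation of $\ell_j\ell_k$ given the observations. The information is therefore at most

$$
\mathbb E[I_j(Q_j')I_k(Q_k')],\qquad I_j(q)=\mathbb E[\ell_j^2\mid Q_j'=q].
$$

Now condition on $Q_j'=q$. Put $s=2Z_j/\delta$ and $\pi=P(N_j>0)$, so that $\ell_j=\mathbb E[s\mid N_j]$. Positive counts contribute at most $\mathbb E[s^2;N_j>0]$ to $I_j(q)$. The zero count contributes

$$
\frac{(\mathbb E[s;N_j=0])^2}{1-\pi}\le2\pi\,\mathbb Es^2 .
$$

For $\pi>1/2$ this is the Cauchy–Schwarz inequality. For $\pi\le1/2$, first use $\mathbb E[s;N_j=0]=-\mathbb E[s;N_j>0]$.

Finally, $P(N_j>0\mid Q_j)\le m(x_j)\{1+g(Q_j)\}$. So $I_j(q)$ is at most $m(x_j)$ times a fixed polynomial in $|q|$, and the same holds for $k$. Taking expectations proves the lemma. ∎

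To prove the theorem, let $h=S'_{jk}-S_{jk}$, and define $\kappa$ for the pair $(j,k)$. By (S1) and Lemma S1, we can choose $L$ and $\Lambda\geq1$, depending only on $g$ and $\varepsilon$, such that

$$
\mathcal L=\{\Lambda^{-1}\le T_l/\tau_l\le\Lambda\ \text{ for }l=j,k\}
$$

has probability at least $1-\varepsilon/8$ under both parameters.

On $\mathcal L$, $K_{jk}$ is at least the number of OTUs $i>L$ shared at time $\tau/\Lambda$. Given $\mathcal G$, that number has mean at least $c\kappa/\Lambda^2$ and variance at most its mean. By Chebyshev's inequality there is $C_1=C_1(g,\delta,\varepsilon)$ such that, under both parameters,

$$
P(\mathcal L,\ K_{jk}\le r,\ \kappa>C_1r)\le\varepsilon/8 .
$$

Replacing $\mathcal A$ by $\mathcal A'=\mathcal A\cap\mathcal L\cap\{\kappa\le C_1r\}$ thus changes each of its two probabilities by at most $\varepsilon/4$.

Consider an experiment that reveals the following:

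- the vectors $Q_1,\ldots,Q_L$;
- all $Q_{il}$ with $l\ne j,k$;
- if $\kappa\le C_1r$, the counts $N_{ij}(\Lambda\tau_j)$ and $N_{ik}(\Lambda\tau_k)$ for $i>L$.

From these we can simulate the other columns, the processes of the first $L$ rows, and the uniformly distributed arrival times of the revealed counts. The simulation does not involve $S$, and it determines whether $\mathcal A'$ occurs.

All matrices between $S$ and $S'$ have smallest eigenvalue at least $\delta$. Along this segment, each complete vector $Q_i$ has information at most $\delta^{-2}$. Squared Hellinger distance is subadditive over independent rows, and for each row it is at most $h^2$ times the largest information on the segment. So the first $L$ rows contribute at most $CLh^2$. Conditionally on them, by Lemma S4, the remaining observations contribute at most $C\Lambda^2C_1rh^2$.

The total variation distance between the two experiments is therefore at most $C|h|(\sqrt L+\Lambda\sqrt{C_1r})$. This is at most $\varepsilon/2$ when $|h|\le c/\sqrt r$ and $c$ is small. ∎

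## S6 Proof of Theorem 3 and Corollary 1

In this section constants may depend on $J$ and $S$, and we do not condition on the $R_i$. Choose $L\to\infty$ so slowly that $K_{\min}/L^4\to\infty$ in probability. Since $n_j\ge K_{\min}$, (S1) and Lemma S1 give $T_j/\tau_j\to1$ in probability.

Fix a pair. The number of shared OTUs is monotone in time, so Lemma S2(iv) gives $K_{jk}\le L+O_P(\kappa+1)$. It follows that $L=o_P(\sqrt\kappa)$. Chebyshev's inequality then gives $K_{jk}\asymp\kappa$ with probability tending to one.

**Linearization.** We treat unit and exponential weights together, and write $(\hat\theta,\hat\rho)$ for the resulting estimates. The first $L$ rows contribute $O_P(L)$ to each equation. The sign argument of Section S4, with $x$ large and fixed, gives

$$
\hat\theta-\theta(T)=O_P(\kappa_0^{-1/2}),\qquad\hat\rho-\rho_0=O_P(\kappa^{-1/2}).
$$

With probability tending to one, both equations therefore hold exactly, and $(T,\hat\theta,\hat\rho)$ lies in a box of deterministic side $\varepsilon\to0$ around $z_0=(\tau,\theta(\tau),\rho_0)$.

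Let $u_i$ and $v_i$ be the estimating functions of row $i$ at $z_0$. Each has conditional mean zero. Apply Lemma S3 to the increments from $z_0$ on the small box, with $r=C\varepsilon\kappa_0+x^2$ for $u$ and $r=C\varepsilon\kappa+x^2$ for $v$. This gives

$$
\begin{aligned}
0&=\bar u(T,\hat\theta)+\sum_{i>L}\omega_iu_i+o_P(\sqrt{\kappa_0}),\\
0&=\bar v(T,\hat\theta,\hat\rho)+\sum_{i>L}\omega_iv_i+o_P(\sqrt\kappa).
\end{aligned}
$$

Expand the means around $(T,\theta(T),\rho_0)$, where they vanish by (S2). Lemma S2(ii) lets us replace the derivatives by their values $\bar u_\theta,\bar v_\theta,\bar v_\rho$ at $z_0$. Solving the two equations yields

$$
\hat\rho-\rho_0=\sum_{i>L}\omega_i\phi_i+o_P(\kappa^{-1/2}),\qquad
\phi_i=-\frac{v_i-(\bar v_\theta/\bar u_\theta)u_i}{\bar v_\rho}. \tag{S6}
$$

By Lemma S2, $|\bar v_\theta/\bar u_\theta|\le C\kappa/\kappa_0\le C$. Hence $|\phi_i|\le C/\kappa$ and $\sum_{i>L}\mathbb E[\phi_i^2\mid\mathcal G]\le C/\kappa$.

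**The covariance matrix.** Collect the functions for all pairs in a vector $\Phi_i=(\phi_i^{jk})_{j<k}$, and set

$$
\Omega=\sum_{i>L}\mathbb E[\Phi_i\Phi_i^{\mathsf T}\mid\mathcal G].
$$

The preceding bound gives $\Omega\preceq C\,\mathrm{diag}(1/\kappa_{jk})$.

For the reverse bound, hold $\tau$ and the functions $\Phi_i$ fixed, and generate the rows $i>L$ under a nearby matrix $S'$. The means of the $u_i$ remain zero, by exchangeability. By (S3), the derivative of $\sum_i\mathbb E_{S'}v_i^{jk}$ in $S'_{jk}$, at $S'=S$, is $-\bar v_\rho$, and no other entry of $S'$ affects this sum. So the Jacobian of $S'\mapsto\sum_i\mathbb E_{S'}\Phi_i$ at $S$ is the identity.

Given a vector $b$, set $h_{jk}=b_{jk}/\kappa_{jk}$. By Lemma S4, the Fisher information of the counts at time $\tau$ in direction $h$ is at most $C\sum h_{jk}^2\kappa_{jk}=Cb^{\mathsf T}h$. The Cramér–Rao inequality gives

$$
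(b^{\mathsf T}h)^2\le(b^{\mathsf T}\Omega b)\,Cb^{\mathsf T}h .
$$

Thus $\Omega\succeq c\,\mathrm{diag}(1/\kappa_{jk})$.

**Normal approximation.** Let $\xi_i=\Omega^{-1/2}\Phi_i$. Given $\mathcal G$, these vectors are independent and centered, and their covariances sum to the identity. They satisfy $|\xi_i|\le C(\min\kappa_{jk})^{-1/2}$, which tends to zero in probability. By (S6) and the lower bound on $\Omega$,

$$
\Omega^{-1/2}(\hat S-S)=\sum_{i>L}\xi_i+o_P(1),\qquad
\Omega^{-1/2}(S^*-\hat S)=\sum_{i>L}(\omega_i-1)\xi_i+o_P(1).
$$

Lindeberg's theorem applies to the first sum, conditionally on $\mathcal G$. Chebyshev's inequality gives $\sum_i\xi_i\xi_i^{\mathsf T}\to I$ in probability. So Lindeberg's theorem also applies to the second sum, conditionally on everything except the weights. Under this conditioning, the law of $S^*-\hat S$ depends only on the table.

By Markov's inequality, the remainders also vanish in conditional probability. Weak convergence to a nondegenerate normal law is uniform over convex sets (Ranga Rao, 1962). This proves Theorem 3. ∎

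**Proof of Corollary 1.** For (a), center the region and transform it by $\Omega^{-1/2}$, which preserves the property of least volume. Let $\mathcal E_0$ be the centered ball of standard normal probability $1-\gamma$. By Theorem 3, the transformed ellipsoid has normal probability at least $1-\gamma-o_P(1)$, and volume at most $\mathrm{vol}(\mathcal E_0)+o_P(1)$.

The normal density is strictly decreasing in the radius, so the volume of the symmetric difference between the ellipsoid and $\mathcal E_0$ tends to zero. Since both are centered ellipsoids, the first converges to $\mathcal E_0$. As $\Omega^{-1/2}(\hat S-S)$ converges to the standard normal law, the coverage tends to $1-\gamma$.

For (b), we may align the signs of the eigenvectors, since they do not affect coverage. The eigenvalue gaps give $\hat G-G=O_P(K_{\min}^{-1/2})$. Replacing $\hat G$ by $G$ thus changes $(\hat S-S)\hat G$ and $(S^*-\hat S)\hat G$ by

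$$
O_P(1/K_{\min})=o_P(K_{\max}^{-1/2}).
$$

The linear map that takes a symmetric matrix $\Delta$ with zero diagonal to row $j$ of $\Delta G$ is onto $\mathbb R^q$. The image of $\Omega$ under this map is therefore at least $cI/K_{\max}$, and the replacement is negligible. The argument for (a) now applies to the image.

Part (c) follows in the same way, because the Taylor remainder of $f$ is $O_P(1/K_{\min})$. ∎

## S7 Proof of Proposition 3

**The data.** In the Poisson embedding, $\sqrt n\,T_j\to2$ in probability. Comparing with fixed times of order $n^{-1/2}$ shows that, with probability tending to one:

- no OTU has more than three reads;
- at most $C\sqrt n$ OTUs have more than one read;
- $K_{12}\ge c\sqrt n$.

Theorem 1 gives the claim about $\hat S_{12}$. From now on we work on this event. Each sample then contains at least $n-C\sqrt n$ singletons, meaning OTUs with one read in the whole table. Let $I_n$ be the number of nonzero rows.

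**The likelihood.** As in James, Lijoi and Prünster (2009), write $M_j^{-n}$ as a Gamma integral and apply the Mecke formula for the Poisson process. Up to a factor free of $\rho=S_{12}$, the marginal likelihood is

$$
\mathscr L(\rho)=\int_{(0,\infty)^2}e^{-\chi_\rho(t)}\prod_{i=1}^{I_n}\lambda_\rho(N_i;t)\,\frac{dt_1\,dt_2}{t_1t_2},
$$

where

$$
\lambda_\rho(N;t)=\int_0^1\mathbb E_\rho\prod_{j=1}^2\frac{(t_j\sigma W_j)^{N_j}e^{-t_j\sigma W_j}}{N_j!}\,\nu(\sigma)\,d\sigma,\qquad
\chi_\rho(t)=\sum_{N\ne0}\lambda_\rho(N;t).
$$

The positive weights in either sample form a Gamma process with Lévy density $(\alpha/2)s^{-1}e^{-s/2}$ (Ren et al., 2017, Section 2.1). Summing over the count in the other sample gives

$$
\lambda_\rho(N;t)\le\frac\alpha2\,\frac{2t_j}{1+2t_j}\quad\text{if }N_j\ge1,\qquad
\chi_\rho(t)\ge\frac\alpha4\sum_{j=1}^2\log(1+2t_j). \tag{S7}
$$

**Upper bound.** Fix $\rho_1>-1$, and let $e_1=(1,0)$ and $e_2=(0,1)$. We claim that, for some $\eta\in(0,1)$,

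$$
\lambda_\rho(e_1;t)\,\lambda_\rho(e_2;t)\le(1-\eta)(\alpha/2)^2\qquad\text{for all }t\text{ and all }\rho\ge\rho_1 .
$$

If $\min(t_1,t_2)\le1$, this follows from (S7). Otherwise assume, by symmetry, that $t_1\ge t_2\ge1$. Subtract the OTUs that also appear in sample 1, use $\nu(\sigma)\ge\alpha/\sigma$, and substitute $s=\sigma t_2$. This gives

$$
\lambda_\rho(e_2;t)\le\frac\alpha2-\alpha\int_0^1\mathbb E_\rho\big[W_2e^{-sW_2}(1-e^{-sW_1})\big]\,ds .
$$

The integral is continuous and positive on $[\rho_1,1]$, which proves the claim.

Pair the singletons of the two samples. Bound one pair and $e^{-\chi_\rho}$ by (S7), which makes the integral over $t$ finite. Bound the other pairs by the claim, and the remaining rows by $\alpha/2$. Then

$$
\sup_{\rho\ge\rho_1}\mathscr L(\rho)\le C(\alpha/2)^{I_n}(1-\eta)^{n-C\sqrt n}.
$$

**Lower bound.** Along $t_1=t_2\to\infty$, monotone convergence and $\nu(\sigma)\ge\alpha/\sigma$ give

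$$
\liminf\lambda_\rho(e_j;t)\ge\alpha\,\mathbb E_\rho\frac{W_j}{W_1+W_2}=\frac\alpha2P_\rho(W\ne0).
$$

The right side tends to $\alpha/2$ as $\rho\to-1$. By continuity, there are a compact interval in $(-1,1)$ with positive prior mass, and a compact box of values of $t$, on which

$$
\lambda_\rho(e_j;t)\ge(\alpha/2)(1-\eta)^{1/4},\qquad j=1,2.
$$

On this set $\chi_\rho$ is bounded, and $\lambda_\rho(N;t)$ is bounded below for the finitely many rows with at most three reads. There are at most $2n$ singletons and $C\sqrt n$ other rows. The integral of $\mathscr L$ against the prior is therefore at least

$$
c(\alpha/2)^{I_n}(1-\eta)^{n/2}e^{-C\sqrt n}.
$$

Dividing the two bounds shows that the posterior probability of $\{\rho\ge\rho_1\}$ is at most $C(1-\eta)^{n/2}e^{C\sqrt n}$. This tends to zero for every $\rho_1>-1$. ∎
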